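# Heavy-tailed loads in the minimum spanning tree of a scale-free random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the load, or betweenness centrality, of a typical vertex in the minimum spanning tree of a random graph with i.i.d. edge weights. Simulations (*Phys. Rev. E* **72** (2005) 017102, *Phys. Rev. Lett.* **96** (2006) 148702) indicate that the load obeys a power law whose exponent $\delta$ varies with the degree exponent $\tau$. We prove that the normalized load has a limit distribution and find the exact asymptotics of its tail for every $\tau>2$. The exponent is $\delta=2$ for $2<\tau\le3$, $\delta=(\tau+1)/(\tau-1)$ for $3\le\tau\le4$, and $\delta=5/3$ for $\tau\ge4$. The last value also holds for Erdős–Rényi graphs and the complete graph. We obtain similar results for vertices of given degree and for vertices of the emerging giant percolation cluster.

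## 1. Introduction

Give the edges of a finite connected graph independent weights, uniform on $[0,1]$, and let $T$ be the spanning tree of least total weight. The *load* of a vertex $u$ is

$$
L(u)=\#\{\text{unordered pairs of distinct vertices whose path in }T\text{ contains }u\}. \tag{1.1}
$$

It measures congestion in a network with strong disorder, where the cost of a path is dominated by its heaviest edge and all optimal paths run along $T$; see [8, 11, 12]. We consider sparse random graphs, in particular *scale-free* ones, in which the degree $D$ of a typical vertex satisfies $P(D>x)\sim c_0x^{1-\tau}$ for some $\tau>2$.

Earlier work on the distribution of (1.1) in these graphs has been numerical. Goh, Noh, Kahng and Kim [12] found that its density decays like $x^{-\delta}$, even in Erdős–Rényi graphs, whose degrees are light-tailed. The table shows their estimates, from graphs with $10^4$ vertices, and the values proved below.

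| $\tau$ | 2.5 | 3 | 3.5 | 4 | 5 | Erdős–Rényi |
|---|---|---|---|---|---|---|
| estimate of $\delta$ in [12] | 1.95(5) | 1.82(8) | 1.73(3) | 1.69(2) | 1.64(4) | 1.59(4) |
| $\delta$ | 2 | 2 | 9/5 | 5/3 | 5/3 | 5/3 |

They also observed a similar power law among the vertices of a fixed degree. Wu, Braunstein, Havlin and Stanley [17] obtained comparable values of $\delta$. They found a smaller exponent on the critical percolation cluster, which they called the superhighways of the network.

The rigorous literature addresses other features of $T$. For the complete graph, Aldous [3] proved convergence of the fringe subtree of a vertex and computed the limiting degree distribution. Aldous and Steele [4] proved local convergence of minimum spanning trees in general. The volume growth and the spectral dimension of the limit for the complete graph are studied in [1, 15, 16]. Global scaling limits are known for the complete graph [2] and for rank-one graphs with $3<\tau<4$ [5]. We know of no earlier proof of the power law observed in [12], for any $\tau$.

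Our purpose is to prove this power law in the whole range $\tau>2$. We show that the load of a uniformly chosen vertex, divided by the size of $T$, converges in distribution to an integer-valued random variable $N$. For scale-free graphs, as $x\to\infty$,

$$
P(N>x)\sim
\begin{cases}
\dfrac{\tau-2}{(\tau-1)(3-\tau)}\;x^{-1}, & 2<\tau<3,\\[2mm]
\tfrac14\,x^{-1}\log x, & \tau=3,\\[1mm]
c_1\,x^{-2/(\tau-1)}, & 3<\tau<4,\\[1mm]
c_2\,(x\log x)^{-2/3}, & \tau=4,\\[1mm]
c_3\,x^{-2/3}, & \tau>4,
\end{cases} \tag{1.2}
$$

with constants $c_i$ that we identify. The main tool is an exact first-order differential equation for a generating function. It holds for every degree distribution, and it transfers regular variation from $D$ to $N$.

In Section 2 we state the assumptions and prove a result (Theorem 2.3) which reduces the problem to a Galton–Watson tree. In Section 3 we derive and analyze the differential equation. Section 4 contains the main results, for a typical vertex, for vertices of given degree and for vertices of the emerging giant cluster. Section 5 treats the complete graph.

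## 2. Preliminaries

### 2.1. Random graphs and their limit tree

Let $D$ be a non-negative integer-valued random variable with

$$
0<\mu=ED<\infty,\qquad \nu=ED(D-1)/\mu\in(1,\infty].
$$

Let $\mathcal T$ be the Galton–Watson tree whose root $o$ has $D$ children and whose other vertices have offspring distribution $P(\xi=j)=(j+1)P(D=j+1)/\mu$, $j\ge0$.

In every graph below, the edges carry i.i.d. uniform weights $U_e$. A *$p$-cluster* is a component of the subgraph formed by the edges with $U_e\le p$. Let $\zeta(p)$ be the probability that the $p$-cluster of $o$ is infinite. Put $\zeta=\zeta(1)>0$, and write $P^*$ and $E^*$ for probability and expectation given that $\mathcal T$ is infinite.

Let $G_n$ be a random multigraph on $n$ vertices, with largest $p$-cluster $\mathcal C_n(p)$. Let $T_n$ be the minimum spanning tree of the largest component $\mathcal C_n(1)$, and let $m_n$ be its number of vertices. We use two conditions.

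- **(L)** For every $r$ and every finite rooted graph, the proportion of vertices of $G_n$ whose ball of radius $r$ is isomorphic to that graph converges in probability to the corresponding probability for $(\mathcal T,o)$.
- **(G)** For every $p\in(0,1]$, $|\mathcal C_n(p)|/n\to\zeta(p)$ in probability.

**Example 2.1.** Both conditions hold for the configuration model whose empirical degree distribution and mean degree converge to those of $D$; see [13], Chapter 4, and [14]. They also hold for the Erdős–Rényi graph $G(n,\mu/n)$, where $D$ is Poisson, and for the rank-one graphs of Chung–Lu and Norros–Reittu with i.i.d. integrable vertex weights, where $D$ is mixed Poisson; see [7] and [13], Chapter 3.

Condition (L) extends to any event determined by the *weighted* ball of radius $r$. Indeed, given $G_n$, such events are independent at vertices more than $2r$ apart, and by (L) only $o_P(n^2)$ pairs of vertices are closer. Chebyshev's inequality then applies.

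### 2.2. Regular variation

For $0<a\le1$ put

$$
\Phi(a)=1-E(1-a)^\xi,\qquad \Psi(a)=\Phi(a)-a\Phi'(a).
$$

The functions $\Phi'$, $-\Phi''$ and $\Phi'''$ are non-negative and non-increasing. A mixed binomial variable $\operatorname{Bin}(\xi,a)$ equals $1$, $2$, $3$ with probabilities $a\Phi'$, $a^2|\Phi''|/2$, $a^3\Phi'''/6$, and it is at least $2$ with probability $\Psi>0$. Hence

$$
a\Phi'\le1,\qquad \Psi\le 1,\qquad a\Psi'=a^2|\Phi''|\le2\Psi,\qquad a^3\Phi'''\le6\Psi. \tag{2.1}
$$

Our tail condition is the following.

- **(R)** For some $\alpha\in(1,3]$, the function $V(x)=E[D(D-1)(D-2);\,D\le x]$ is regularly varying with index $3-\alpha$.

It holds with $\alpha=3$ if $ED^3<\infty$. It also holds if $P(D>x)$ is regularly varying with index $-\alpha\in[-3,-1)$, and for $\alpha<3$ we then have $V(x)\sim\alpha x^3P(D>x)/(3-\alpha)$. Thus $\alpha=\min(\tau-1,3)$ for a scale-free graph. Throughout, $\gamma=\alpha-1$.

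We use the uniform convergence theorem, Potter's bounds and Karamata's integration theorem ([6], Section 1.5). We also use Karamata's Tauberian theorem ([6], Theorem 1.7.1). It states that, for a non-decreasing $F$ vanishing on $(-\infty,0)$, a slowly varying $\ell$ and $q\ge0$,

$$
F(x)\sim \frac{x^q\ell(x)}{\Gamma(1+q)}\quad(x\to\infty)
\quad\Longleftrightarrow\quad
\int e^{-\lambda x}\,dF(x)\sim\lambda^{-q}\ell(1/\lambda)\quad(\lambda\downarrow0).
$$

Since $\mu|\Phi''(a)|=\int(1-a)^{x-3}\,dV(x)$ and $\Psi'=a|\Phi''|$, condition (R) gives

$$
\Psi(a)\sim\frac{a^2|\Phi''(a)|}{\gamma}\sim\frac{\Gamma(4-\alpha)}{\gamma\mu}\,a^2V(1/a),\qquad a\downarrow0. \tag{2.2}
$$

So $\Psi$ is regularly varying at zero with index $\gamma$. By integration, $\Phi'$ is regularly varying at zero with index $\min(\gamma,1)-1$. Moreover, $\Phi'(a)\to\nu<\infty$ if $\alpha>2$, and

$$
a\Phi'(a)\sim\frac{\gamma}{1-\gamma}\,\Psi(a)\qquad\text{if }\alpha<2. \tag{2.3}
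$$

For small $\lambda>0$, define $b=b(\lambda)$ by

$$
\mu\,b\,\Psi(b)=\zeta\lambda. \tag{2.4}
$$

Under (R), this function is regularly varying at zero with index $1/\alpha$. We write $b_x=b(1/x)$.

### 2.3. The fringe of the root

The construction in this subsection is an analog, for $\mathcal T$, of the descriptions given for the complete graph in [1, 3].

For a vertex $u$ of $\mathcal T$, let $H(u)$ be the least $p$ for which an infinite line of descent from $u$ has all its weights at most $p$. Put $H(u)=\infty$ if there is no infinite line of descent. The minimum is attained, by König's lemma. For $z\ne o$, let $U_z$ be the weight of the edge from $z$ to its parent, and put $h(z)=U_z\vee H(z)$. Then $H(u)$ is the minimum of $h(z)$ over the children $z$ of $u$.

For $z\ne o$, the probability $\theta(p)=P(H(z)\le p)$ is the largest solution of $\theta=\Phi(p\theta)$. It vanishes for $p\le p_c=1/\nu$. Put

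$$
a(p)=P(h(z)\le p)=p\,\theta(p),\qquad a_1=a(1).
$$

For $p\in(p_c,1]$, the number $a=a(p)$ satisfies

$$
\theta(p)=\Phi(a),\qquad p=\frac a{\Phi(a)},\qquad \frac{dp}{da}=\frac{\Psi(a)}{\Phi(a)^2}. \tag{2.5}
$$

Thus $a(\cdot)$ is a continuous increasing bijection from $(p_c,1]$ onto $(0,a_1]$, and $\Phi(a_1)=a_1$. In particular, when $\mathcal T$ is infinite, the root almost surely has exactly one child $z_*$ with $h(z_*)=H(o)$.

For a vertex $u$ and $p\in[0,1]$, define a subtree $A(u,p)$, generation by generation, through

$$
A(u,p)=\{u\}\cup\bigcup_{z}A(z,p\vee U_z),
$$

where $z$ runs over the children of $u$ with $H(z)>p\vee U_z$. When $\mathcal T$ is infinite, put

$$
A=A(o,H(o)),\qquad N=|A|.
$$

Note that $z_*\notin A$. Lemma 3.2 below, which concerns $\mathcal T$ alone, shows that $N<\infty$ almost surely.

**Lemma 2.2.** *Under $P^*$, the following hold almost surely.*

1. *Let $e$ be an edge of $A$ or the edge $oz_*$. After all edges of weight at least $U_e$ are deleted, one end of $e$ lies in a finite component.*
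2. *Let $e$ be any other edge with an end in $A$. For some rational $p<U_e$, both ends of $e$ have infinite $p$-clusters.*

**Proof.** Let $X(u)$ be the maximum of $H(o)$ and the weights on the path from $o$ to $u$. If $z\in A\setminus\{o\}$, then $H(z)>X(z)\ge U_z$, which gives (1) for the edge above $z$. Every child $z\ne z_*$ of the root has $h(z)>H(o)\ge U_{z_*}$, which gives (1) for $oz_*$.

Now let $z\notin A\cup\{z_*\}$ be a child of $u\in A$. Then $h(z)>X(u)$ and $H(z)\le X(u)\vee U_z$. These inequalities force $U_z>X(u)$ and $H(z)\le U_z$, and the last inequality is almost surely strict. The vertex $u$ is joined to infinity, through $o$ and $z_*$, by edges of weight at most $X(u)$. So any $p$ between $X(u)\vee H(z)$ and $U_z$ satisfies (2). ∎

### 2.4. A transfer result

Say that a vertex $u$ of a tree with $m$ vertices has a *$k$-fringe* if removing some edge at $u$ leaves $u$ in a component with $k$ vertices. In that case

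$$
k(m-k)\le L(u)\le k(m-k)+k^2. \tag{2.6}
$$

A vertex has a $k$-fringe for at most one $k<m/2$.

The next result is a version of local convergence of minimum spanning trees; compare [4, 10]. We give a direct proof because we also keep track of percolation clusters.

**Theorem 2.3.** *Assume* (L) *and* (G). *For all $k,d\ge1$ and $p\in(0,1]$,*

$$
\frac1n\,\#\{u\in T_n\cap\mathcal C_n(p):\ \deg_{G_n}(u)=d,\ u\text{ has a }k\text{-fringe in }T_n\}
\longrightarrow P(H(o)\le p,\ D=d,\ N=k)
$$

*in probability. In particular, the empirical distribution of $L(u)/m_n$, $u\in T_n$, converges weakly in probability to the law of $N$ under $P^*$.*

**Proof.** Fix a finite set $\Pi\subset(0,1]$ containing $p$ and $1$, and an integer $\ell$. Call a vertex $u$ of a weighted graph *certified* if it has degree $d$, its $p$-cluster has at least $\ell$ vertices, and there are a $k$-vertex subtree $S\ni u$ and an edge $e_*$ from $u$ to the complement of $S$ with these two properties:

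- If $e$ is $e_*$ or an edge of $S$, then after all edges of weight at least $U_e$ are deleted, one end of $e$ lies in a component which has fewer than $\ell$ vertices and does not contain the other end.
- For every other edge $e$ with an end in $S$, there is $p'\in\Pi$ with $p'<U_e$ such that both ends of $e$ have $p'$-clusters with at least $\ell$ vertices.

This event is determined by a weighted ball of fixed radius. Let $\pi$ denote the claimed limit, and let $\varepsilon>0$. By Lemma 2.2 we can fix $\Pi$ so that, for all large $\ell$, the root of $\mathcal T$ is certified with probability at least $\pi-\varepsilon$. By (L), the proportion of certified vertices in $G_n$ is then at least $\pi-\varepsilon-o_P(1)$.

Call a vertex *exceptional* if, for some $p'\in\Pi$, its $p'$-cluster has at least $\ell$ vertices but is not $\mathcal C_n(p')$. By (L) and (G), the proportion of exceptional vertices is at most

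$$
\sum_{p'\in\Pi}P\big(\ell\le|p'\text{-cluster of }o|<\infty\big)+o_P(1),
$$

and the sum tends to zero as $\ell\to\infty$.

Consider the vertices whose ball of radius $2k$ has at most $j$ vertices. Each exceptional vertex is within distance $k$ of at most $j$ of them. Choose $j$ large, using (L), and then $\ell$ large. It follows that a proportion at most $\varepsilon+o_P(1)$ of all vertices lies within distance $k$ of an exceptional one.

Let $u$ be certified, with no exceptional vertex within distance $k$. Then $u\in\mathcal C_n(p)\cap\mathcal C_n(1)$. An edge of $\mathcal C_n(1)$ belongs to $T_n$ exactly when its ends are not joined by a path of lighter edges. Hence $e_*$ and the edges of $S$ belong to $T_n$, and no other edge with an end in $S$ does. So $u$ has a $k$-fringe.

This proves the lower bound $\pi-o_P(1)$. The limits sum over $k$ and $d$ to $\zeta(p)$, because $N$ is finite. Any finitely many of the sets being counted are disjoint subsets of $\mathcal C_n(p)$ once $m_n$ is large. By (G), the lower bounds therefore imply convergence. The last assertion follows from the case $p=1$ and (2.6). ∎

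## 3. The generating function

In this section $0<s<1$, $\lambda=1-s$ and $s^\infty=0$. The letter $C$ denotes constants that do not depend on $\lambda$, $a$ or $t$.

### 3.1. A differential equation

For $z\ne o$, put $J(z,p)=|A(z,p\vee U_z)|$ if $H(z)>p\vee U_z$, and $J(z,p)=0$ otherwise. Then $|A(u,p)|=1+\sum_zJ(z,p)$, the sum being over the children of $u$. For $p\in(p_c,1]$, define $y$ by

$$
1-y=E\big[s^{J(z,p)};\ h(z)>p\big].
$$

We regard $y$ as a function of $a=a(p)\in(0,a_1]$. Clearly $a\le y\le1$. Put

$$
v(a)=v_\lambda(a)=y(a)-a.
$$

**Lemma 3.1.** *The function $y$ is continuously differentiable on $(0,a_1]$, and*

$$
y'(a)=\frac{\Psi(a)}{\Phi(a)-s\,a\,\Phi'(y(a))},\qquad y(a_1)=\lambda+s\Phi(y(a_1)). \tag{3.1}
$$

*Moreover,*

$$
E\big[s^{N-1};\ H(o)\le p\ \big|\ D=d\big]=d\int_0^{a(p)}(1-y(a))^{d-1}\,da, \tag{3.2}
$$

$$
1-E^*s^N=\frac\mu\zeta\int_0^{a_1}v(a)\,\Phi'(a)\,da. \tag{3.3}
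$$

**Proof.** Write $\Phi_s=\lambda+s\Phi$ and $y_p=y(a(p))$. The event $H(z)>p$ says that $h>p$ at every child of $z$. By the branching property,

$$
g(p):=E\big[s^{|A(z,p)|};\ H(z)>p\big]=sE(1-y_p)^\xi=1-\Phi_s(y_p).
$$

Conditioning on $U_z$ in the definition of $y_p$ gives $1-y_p=p\,g(p)+\int_p^1(g(q)+\theta(q))\,dq$. Equivalently,

$$
y_p-p\,\Phi_s(y_p)=\int_p^1\big(\Phi_s(y_q)-\theta(q)\big)\,dq. \tag{3.4}
$$

On $[a(p),1]$, the derivative of $x\mapsto x-p\Phi_s(x)$ is at least $1-p\Phi'(a)=\Psi(a)/\Phi(a)>0$, where $a=a(p)$. For $p'>p$, both $y_p$ and $y_{p'}$ lie in this interval. The right-hand side of (3.4) is Lipschitz in $p$, so $p\mapsto y_p$ is locally Lipschitz. That side is then continuously differentiable, and so is $y_p$, by the implicit function theorem. Differentiating (3.4), we get

$$
\big(1-sp\,\Phi'(y_p)\big)\frac{dy_p}{dp}=\theta(p).
$$

Together with (2.5), this is the differential equation in (3.1). The boundary condition is (3.4) at $p=1$.

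To obtain (3.2), choose which of the $d$ children is $z_*$ and condition on $h(z_*)=q$, whose distribution function is $a(\cdot)$. The child $z_*$ contributes nothing to $N$. Each other child must have $h>q$, and contributes the factor $1-y_q$.

Averaging (3.2) over $d$ gives

$$
E\big[s^N;\ H(o)\le p\big]=\mu\int_0^{a(p)}\big(1-\Phi_s(y)\big)\,da,\qquad
\zeta(p)=\mu\int_0^{a(p)}(1-\Phi)\,da, \tag{3.5}
$$

where the second identity is $\zeta(p)=1-E(1-a(p))^D$. Hence $\zeta(1-E^*s^N)=\mu\int_0^{a_1}f\,da$, with $f(a)=\Phi_s(y(a))-\Phi(a)$.

Equation (3.1) says that $af'=\Phi v'$, so $(af-\Phi v)'=f-\Phi'v$. The function $af-\Phi v$ vanishes at $0$ and, by the boundary condition, at $a_1$. This proves (3.3). ∎

It is convenient to rewrite (3.1) as

$$
v'=-\frac{\Delta}{1+\Delta},\qquad \Delta(a)=\frac{a\,[\Phi'(a)-s\Phi'(a+v(a))]}{\Psi(a)}\ge0. \tag{3.6}
$$

Thus $v$ is non-increasing and $1$-Lipschitz, and it extends continuously to $a=0$.

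### 3.2. Linear approximation

Put

$$
M(a)=a_1(1-a_1)+\int_a^{a_1}q\,\Phi'(q)\,dq.
$$

Integration by parts and (3.5) give $M(0)=\int_0^{a_1}(1-\Phi)\,da=\zeta/\mu\le1$.

**Lemma 3.2.** *For $0<a\le a_1$,*

$$
0\le\frac{\lambda M(a)}{\Psi(a)}-v(a)\le\frac{C\lambda^2}{a\,\Psi(a)^2}. \tag{3.7}
$$

*In particular, $P^*(N<\infty)=1$.*

**Proof.** Define

$$
R=\Psi'v+\lambda a\Phi'-\Psi\Delta
=a\big[\Phi'(y)-\Phi'(a)-v\Phi''(a)\big]+\lambda a\big[\Phi'(a)-\Phi'(y)\big].
$$

By Taylor's formula and the monotonicity of the derivatives of $\Phi$,

$$
0\le R\le\tfrac12av^2\Phi'''(a)+\lambda av|\Phi''(a)|. \tag{3.8}
$$

Since $v'=-\Delta+\Delta^2/(1+\Delta)$ and $M'=-a\Phi'$, we have

$$
(\lambda M-\Psi v)'=-R-\frac{\Psi\Delta^2}{1+\Delta}\le0. \tag{3.9}
$$

At $a=a_1$, the boundary condition and $\Phi(a_1)=a_1$ give

$$
\lambda M-\Psi v=a_1\big[\Phi(a_1)+v\Phi'(a_1)-\Phi(y)\big]+\lambda a_1\big[\Phi(y)-\Phi(a_1)\big].
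$$

This lies between $0$ and $C(v^2+\lambda v)$. By (3.9), the first inequality in (3.7) follows. In particular $\Psi v\le\lambda$, so the value of $\lambda M-\Psi v$ at $a_1$ is at most $C\lambda^2$.

From $\Psi v\le\lambda$, (2.1) and (3.8) we obtain

$$
R\le\frac{5\lambda^2}{a^2\Psi},\qquad \Psi\Delta\le\Psi'v+\lambda a\Phi'\le\frac{3\lambda}a.
$$

So the derivative in (3.9) is at most $14\lambda^2/(a^2\Psi)$ in absolute value. Integrating over $[a,a_1]$, where $\Psi$ is increasing, gives $\lambda M-\Psi v\le C\lambda^2/(a\Psi(a))$. This is the second inequality.

Finally, $v\le1$ and $v\to0$ pointwise on $(0,a_1]$ as $s\uparrow1$. By (3.3) and dominated convergence, $E^*s^N\to1$. ∎

### 3.3. Scaling limit

The two terms $\lambda/\Psi(a)$ and $\lambda^2/(a\Psi(a)^2)$ are comparable when $a$ is of order $b(\lambda)$. On this scale $v$ has a nonlinear limit. Put

$$
\Delta_0(r)=\gamma\int_1^{1+r}q^{\gamma-2}\,dq,\qquad B(r)=r+\frac{\Delta_0(r)}{1+\Delta_0(r)}.
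$$

Then $B(r)=\alpha r+O(r^2)$ as $r\downarrow0$. For $t>0$, let $w(t)=t\,r(t)$, where $r=r(t)$ solves

$$
\log t+\frac{\log r}{\alpha}+\int_0^r\Big(\frac1{B(q)}-\frac1{\alpha q}\Big)\,dq=0. \tag{3.10}
$$

The left-hand side has derivative $1/B(r)$ in $r$ and increases from $-\infty$ to $\infty$. So $w$ is well defined, and it depends only on $\alpha$.

**Lemma 3.3.** *Assume* (R). *The function $w$ extends continuously to $0$, with $0<w(0)<\infty$, and*

$$
w_\lambda(t):=v_\lambda(bt)/b\longrightarrow w(t),\qquad\lambda\downarrow0,
$$

*uniformly on compact subsets of $[0,\infty)$. Moreover, $t^\gamma w(t)=P(Z\le t)$ for a positive random variable $Z$ such that $EZ^q<\infty$ for $-\gamma<q<\alpha$.*

**Proof.** By (2.4), $\lambda M(0)=b\Psi(b)$. Hence (3.7) reads

$$
0\le\frac{M(bt)\Psi(b)}{M(0)\Psi(bt)}-w_\lambda(t)\le\frac{C\,\Psi(b)^2}{t\,\Psi(bt)^2}.
$$

The functions $w_\lambda$ are $1$-Lipschitz and bounded at $t=1$, so the Arzelà–Ascoli theorem applies. Every subsequential limit $\tilde w$ is non-increasing and satisfies

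$$
0\le t^{-\gamma}-\tilde w(t)\le Ct^{-1-2\gamma}. \tag{3.11}
$$

In particular, $\tilde w$ is positive on $[0,\infty)$.

By (2.2) and the uniform convergence theorem, as $a\downarrow0$,

$$
\frac{a[\Phi'(a)-\Phi'(a+ar)]}{\Psi(a)}
=\frac{a^2|\Phi''(a)|}{\Psi(a)}\int_1^{1+r}\frac{\Phi''(aq)}{\Phi''(a)}\,dq\longrightarrow\Delta_0(r),
$$

uniformly for bounded $r\ge0$. The remaining term of $\Delta(bt)$ is at most $\lambda/\Psi(bt)$, which is $O(b)$ locally uniformly in $t>0$. Passing to the limit in the integral form of (3.6), we find

$$
\tilde w'(t)=-\frac{\Delta_0(\tilde w/t)}{1+\Delta_0(\tilde w/t)},\qquad t>0. \tag{3.12}
$$

Thus $r=\tilde w/t$ satisfies $tr'=-B(r)$, and the left-hand side of (3.10) is constant along this solution. By (3.11), $t^\alpha r\to1$ as $t\to\infty$, so the constant is zero. Hence $\tilde w=w$, and the convergence follows.

Since $\gamma\le2$, we have $\Delta_0(r)\le\gamma r$. So (3.12) gives $(t^\gamma w)'\ge0$, and $t^\gamma w(t)$ increases from $0$ to $1$. The moments of $Z$ are finite in the stated range because $P(Z\le t)\le w(0)t^\gamma$ and, by (3.11), $P(Z>t)\le Ct^{-\alpha}$. ∎

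We define

$$
K_\alpha=\frac{EZ^{2-\alpha}}{\alpha\,\Gamma(2-2/\alpha)}\in(0,\infty). \tag{3.13}
$$

**Example 3.4.** Clearly $K_2=1/2$. For $\alpha=3$, equation (3.12) is $w'=-2w/(t+2w)$. Its solution with $t^2w\to1$ is given by

$$
w\,(2w+3t)^2=9,\qquad\text{that is,}\qquad t=w^{-1/2}-\tfrac23w.
$$

Hence $w(0)=(3/2)^{2/3}$ and

$$
EZ^{-1}=\int_0^\infty w(t)\,dt=\int_0^{w(0)}\big(q^{-1/2}-\tfrac23q\big)\,dq=(3/2)^{4/3}.
$$

So $K_3=(3/2)^{4/3}/\Gamma(1/3)$.

### 3.4. A Tauberian lemma

Some of our tails have index at least $1$, so the leading term of $1-Es^N$ does not determine them. We remove the term linear in $\lambda$ by taking differences, as in de Haan's theory ([6], Chapter 3).

**Lemma 3.5.** *Assume* (R). *Let $\rho\ge0$ be continuous on $(0,a_1]$ and regularly varying at zero with index $\beta-1$, where $0<\beta\le1$. Let $N'$ be a non-negative integer-valued random variable such that*

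$$
1-Es^{N'}=\int_0^{a_1}v_\lambda\,\rho\,da+o\big(b^2\rho(b)\big),\qquad\lambda\downarrow0.
$$

*Then, with $\omega=(1+\beta)/\alpha\in(0,2)$,*

$$
P(N'>x)\sim\frac{EZ^{\beta-\gamma}}{\alpha\,\Gamma(2-\omega)}\;b_x^2\,\rho(b_x),\qquad x\to\infty.
$$

**Proof.** Let $Q(\lambda)=(1-Es^{N'})/\lambda=\sum_{j\ge0}P(N'>j)s^j$. Fix a real number $k>0$ and put $\kappa=k^{1/\alpha}$. Then

$$
\frac{\lambda\,[Q(\lambda)-Q(k\lambda)]}{b^2\rho(b)}
=\int_0^{a_1/b}\frac{v_\lambda(bt)-k^{-1}v_{k\lambda}(bt)}{b}\cdot\frac{\rho(bt)}{\rho(b)}\,dt+o(1).
$$

Since $b(k\lambda)\sim\kappa b$, Lemma 3.3 shows that the first factor in the integrand converges to

$$
w(t)-\kappa^{-\gamma}w(t/\kappa)=t^{-\gamma}\big[P(Z\le t)-P(\kappa Z\le t)\big].
$$

For $t\le1$ this factor is uniformly bounded. For $t\ge1$, the linear terms in (3.7) cancel, so its absolute value is at most $C\Psi(b)^2/(t\Psi(bt)^2)$. By Potter's bounds, for small $\varepsilon>0$ the integrand is dominated by $Ct^{\beta-1-\varepsilon}$ on $(0,1]$ and by $Ct^{-1-2\gamma+\varepsilon}$ on $[1,a_1/b]$. Dominated convergence and Fubini's theorem give

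$$
\frac{\lambda\,[Q(\lambda)-Q(k\lambda)]}{b^2\rho(b)}
\longrightarrow E\int_Z^{\kappa Z}t^{\beta-\gamma-1}\,dt
=\frac{EZ^{\beta-\gamma}}\alpha\int_1^kq^{\omega-2}\,dq.
$$

The function $Q$ is convex. Dividing by $k-1$ and letting $k\to1$ from both sides, we obtain

$$
\sum_{j\ge1}jP(N'>j)s^{j-1}=-Q'(\lambda)\sim\frac{EZ^{\beta-\gamma}}\alpha\cdot\frac{b^2\rho(b)}{\lambda^2}.
$$

The right-hand side is regularly varying in $\lambda$ with index $\omega-2<0$. By Karamata's Tauberian theorem,

$$
F(x):=\sum_{j\le x}jP(N'>j)\sim\frac{EZ^{\beta-\gamma}}{\alpha\,\Gamma(3-\omega)}\;x^2b_x^2\,\rho(b_x).
$$

Since $P(N'>j)$ is monotone, we can compare $F(kx)-F(x)$ with $\frac12(k^2-1)x^2P(N'>x)$ and again let $k\to1$ from both sides. This gives $x^2P(N'>x)\sim(2-\omega)F(x)$, which is the claim. ∎

## 4. Sparse random graphs

### 4.1. Main result for a typical vertex

We now combine the transfer result with the lemmas of Section 3.

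**Theorem 4.1.** *Let $T_n$ be the minimum spanning tree of the largest component of $G_n$. Assume that*

- *the graphs $G_n$ satisfy* (L) *and* (G)*;*
- *the degree $D$ satisfies* (R) *for some $\alpha\in(1,3]$.*

*Then:*

1. *The empirical distribution of $L(u)/m_n$, $u\in T_n$, converges weakly in probability to the law of $N$ under $P^*$.*
2. *If $1<\alpha<2$, then*
$$
P^*(N>x)\sim\frac{\alpha-1}{\alpha(2-\alpha)}\cdot\frac1x,\qquad x\to\infty.
$$
3. *If $2\le\alpha\le3$, then $P^*(N>x)$ is regularly varying with index $-2/\alpha$, and*
$$
P^*(N>x)\sim K_\alpha\,\frac\mu\zeta\;b_x^2\,\Phi'(b_x),\qquad x\to\infty.
$$

**Proof.** Part (1) is contained in Theorem 2.3. By (3.3), Lemma 3.5 applies to $N$ under $P^*$, with $\rho=(\mu/\zeta)\Phi'$ and $\beta=\min(\gamma,1)$. For $\alpha\ge2$ we have $\beta=1$, and (3) follows. For $\alpha<2$ we have $\beta=\gamma$ and $\omega=1$. Then (2.3) and (2.4) give

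$$
P^*(N>x)\sim\frac{\mu}{\alpha\zeta}\,b_x^2\Phi'(b_x)
\sim\frac{\gamma}{\alpha(1-\gamma)}\cdot\frac{\mu\,b_x\Psi(b_x)}\zeta
=\frac{\gamma}{\alpha(1-\gamma)}\cdot\frac1x.\qquad∎
$$

In part (2), the degree distribution enters only through $\alpha$. Even the slowly varying factor in its tail disappears.

**Example 4.2.** Put $\mu_2=ED(D-1)$ and $\mu_3=ED(D-1)(D-2)$. If $ED^3<\infty$, then $b_x^3\sim2\zeta/(\mu_3x)$, and Example 3.4 gives

$$
P^*(N>x)\sim\frac{(9/2)^{2/3}}{\Gamma(1/3)}\cdot\frac{\mu_2}{\zeta^{1/3}\mu_3^{2/3}}\;x^{-2/3}.
$$

For the Erdős–Rényi graph, the second fraction equals $\zeta^{-1/3}$.

**Example 4.3.** Let $P(D>x)\sim c_0x^{-\alpha}$. For $2<\alpha\le3$ we have $P^*(N>x)\sim K_\alpha\mu_2\zeta^{-1}b_x^2$, where by (2.2) and (2.4)

$$
b_x^\alpha\sim\frac{(\alpha-1)\zeta}{c_0\,\alpha\,\Gamma(3-\alpha)\,x}\quad(\alpha<3),
\qquad b_x^3\sim\frac{2\zeta}{c_0\,x\log x}\quad(\alpha=3).
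$$

For $\alpha=2$ we have $a\Phi'(a)\sim\Psi(a)\log(1/a)$ and $\log(1/b_x)\sim\frac12\log x$. Hence $P^*(N>x)\sim(\log x)/(4x)$. This completes the proof of (1.2).

### 4.2. Vertices of given degree

Let $P_d^*$ denote probability when the root has $d$ children and $\mathcal T$ is conditioned to be infinite. The conditioning event has probability $\zeta_d=1-(1-a_1)^d$. By Theorem 2.3, if $P(D=d)>0$, the law of $N$ under $P_d^*$ is the limiting load distribution among the vertices of $T_n$ that have degree $d$ in $G_n$. Put

$$
x_d=\frac{\zeta\,d}{\mu\,\Psi(1/d)}.
$$

Under (R), this sequence is regularly varying with index $\alpha$.

**Theorem 4.4.** *Assume* (R).

1. *For every $d\ge2$, the tail $P_d^*(N>x)$ is regularly varying with index $-2/\alpha$, and*
$$
P_d^*(N>x)\sim K_\alpha\,\frac{d(d-1)}{\zeta_d}\;b_x^2,\qquad x\to\infty.
$$
2. *As $d\to\infty$, the law of $N/x_d$ under $P_d^*$ converges to that of a positive random variable $Y$ with*
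$$
E\exp(-\sigma^\alpha Y)=\int_0^\infty\exp\{-t-\sigma w(t/\sigma)\}\,dt,\qquad\sigma>0.
$$

**Proof.** (1) By (3.2) and Taylor's formula,

$$
\zeta_d\,(1-E_d^*s^{N-1})=d(d-1)\int_0^{a_1}(1-a)^{d-2}v\,da+O\Big(\int_0^{a_1}v^2\,da\Big).
$$

The ratio $v(a)/b\le w_\lambda(0)$ is bounded. For fixed $a>0$ it tends to zero, since $v(a)\le\lambda/\Psi(a)$ and $\lambda=o(b)$. So the error term is $o(b^2)$. Apply Lemma 3.5 to $N-1$, with $\beta=1$.

(2) Take $s=\exp(-\sigma^\alpha/x_d)$. Since $b(1/x_d)=1/d$, we have $d\,b(\lambda)\to\sigma$. By Lemma 3.3, $d\,y(t/d)\to t+\sigma w(t/\sigma)$. Now (3.2) gives

$$
\zeta_d\,E_d^*s^{N-1}=\int_0^{da_1}\big(1-y(t/d)\big)^{d-1}dt
\longrightarrow\int_0^\infty e^{-t-\sigma w(t/\sigma)}\,dt,
$$

because the integrand is at most $e^{-t/2}$. The limit tends to $1$ as $\sigma\downarrow0$ and to $0$ as $\sigma\to\infty$. Since $\zeta_d\to1$, the continuity theorem for Laplace transforms completes the proof. ∎

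For $\tau\ge3$, the exponent at fixed degree thus equals the overall exponent, as observed in [12] for $\tau=3$ and for Erdős–Rényi graphs. For $2<\tau<3$ the two differ: they are $(\tau+1)/(\tau-1)$ and $2$, respectively. In all cases, a vertex of large degree $d$ typically has normalized load $d^{\alpha+o(1)}$.

**Remark 4.5.** Part (2) suggests an interpretation of the change at $\tau=3$, which is not used in the proofs. Think of $N$ as the product of a scale $x_D$, whose tail has index $1$ when $\alpha<3$, and an independent factor $Y$. From $\sigma w(t/\sigma)=\sigma^\alpha t^{-\gamma}P(Z\le t/\sigma)$ we get $EY=\int_0^\infty e^{-t}t^{-\gamma}\,dt$, which is finite exactly when $\alpha<2$. In that case Breiman's formula [9] for the tail of a product predicts

$$
EY\cdot P^*(x_D>x)\sim\Gamma(2-\alpha)\cdot\frac{\alpha-1}{\alpha\,\Gamma(3-\alpha)\,x}.
$$

This agrees with Theorem 4.1(2), including the constant.

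### 4.3. Vertices of the emerging giant cluster

Let $p>p_c$. By Theorem 2.3, the limiting load distribution among the vertices of $\mathcal C_n(p)$ is the law of $N$ given $H(o)\le p$. Letting $p\downarrow p_c$ gives a version of the superhighways of [17].

**Theorem 4.6.** *Assume* (R), *and put $\beta=\min(\alpha-1,1)$. As $p\downarrow p_c$, the law of $N$ given $H(o)\le p$ converges to that of a finite random variable $N_c$. Its tail is regularly varying with index $-\beta/\alpha$, and*

$$
P(N_c>x)\sim\frac{w(0)^\beta}{\Gamma(1-\beta/\alpha)}\;\Phi(b_x),\qquad x\to\infty.
$$

**Proof.** By (3.5), $1-E[s^N\mid H(o)\le p]\to\lambda+s\Phi(v_\lambda(0))$ as $p\downarrow p_c$. The function $\Phi$ is regularly varying at zero with index $\beta$, and $\lambda=o(\Phi(b))$ by (2.4). So Lemma 3.3 gives

$$
\lambda+s\Phi(v_\lambda(0))\sim w(0)^\beta\,\Phi(b)\to0,\qquad\lambda\downarrow0.
$$

Hence the limit law is proper, and $\sum_jP(N_c>j)s^j\sim w(0)^\beta\Phi(b)/\lambda$. The right-hand side is regularly varying with index $\beta/\alpha-1<0$. Karamata's Tauberian theorem and the monotonicity of the tail give the claim. ∎

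The corresponding load exponent is $4/3$ for $\tau\ge4$ and $\tau/(\tau-1)$ for $3\le\tau\le4$. It is smaller than $\delta$, in line with the finding of [17]. The estimate given there is about $1.2$, and was obtained on the largest critical cluster of graphs with $8192$ vertices.

## 5. The complete graph

We treat the complete graph as a limit of Erdős–Rényi graphs whose mean degree $\mu$ tends to infinity.

**Theorem 5.1.** *In the minimum spanning tree of the complete graph on $n$ vertices, the empirical distribution of $L(u)/n$ converges weakly in probability to the law of a positive integer-valued random variable $N_\infty$, and*

$$
P(N_\infty>x)\sim\frac{(9/2)^{2/3}}{\Gamma(1/3)}\;x^{-2/3},\qquad x\to\infty.
$$

**Proof.** In this proof,

$$
\Phi(a)=1-e^{-a},\qquad \Psi(a)=1-(1+a)e^{-a},\qquad M=1-\Psi,\qquad a>0.
$$

Write $N_\mu$, $\zeta_\mu$ and $v^{(\mu)}$ for the objects associated with a Poisson degree of mean $\mu\ge2$, with $N_\mu$ taken under $P^*$. The function $\tilde v^{(\mu)}(a)=\mu\,v^{(\mu)}(a/\mu)$ solves (3.6) on $(0,\mu\zeta_\mu]$, with the present $\Phi$ and $\Psi$. By (3.3) and (3.7),

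$$
1-Es^{N_\mu}=\zeta_\mu^{-1}\int_0^{\mu\zeta_\mu}\tilde v^{(\mu)}\Phi'\,da,
\qquad 0\le\Psi\,\tilde v^{(\mu)}\le\lambda(\zeta_\mu-\Psi).
$$

The Lipschitz property gives $\tilde v^{(\mu)}\le\varepsilon+\lambda/\Psi(\varepsilon)$ for every $\varepsilon\in(0,1)$. So the family $(N_\mu)$ is tight. Let $N_\infty$ be a limit in distribution along a sequence $\mu\to\infty$, and note that $\zeta_\mu\to1$.

*Convergence of the loads.* The edges of weight at most $\mu/n$ form a copy of $G(n,\mu/n)$. Let $m$ be the size of its largest component. The minimum spanning tree of this component is a subtree of the minimum spanning tree of the complete graph, and at most $n-m$ of its vertices meet further edges of the larger tree.

For $m>2k$, the $k$-fringes of distinct vertices are disjoint. So all but at most $n-m$ of them remain $k$-fringes in the larger tree. By Theorem 2.3, the proportion of vertices with a $k$-fringe in that tree is at least

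$$
\zeta_\mu P(N_\mu=k)-(1-\zeta_\mu)-o_P(1).
$$

Letting $\mu\to\infty$ gives the lower bounds $P(N_\infty=k)$. These sum to one, so they are the limits. Now apply (2.6).

*The tail.* For each $\lambda$, the Arzelà–Ascoli theorem gives a locally uniform limit $v$ of $\tilde v^{(\mu)}$ along a further subsequence. It solves (3.6) on $(0,\infty)$ and satisfies $0\le\Psi v\le\lambda M$. Moreover,

$$
1-Es^{N_\infty}=\int_0^\infty v\,\Phi'\,da=\int_0^1v\,\Phi'\,da+O(\lambda).
$$

Relations (3.8) and (3.9) hold for $v$. On $[1,\infty)$ they give $|(\lambda M-\Psi v)'|\le C\lambda^2ae^{-a}$. Since $\lambda M-\Psi v$ vanishes at infinity, it is $O(\lambda^2)$ at $a=1$. The inequalities (2.1) hold for the present $\Phi$, so the integration in the proof of Lemma 3.2 yields (3.7) on $(0,1]$.

The proofs of Lemmas 3.3 and 3.5 use only (3.6), (3.7), the relation $\lambda M(0)=b\Psi(b)$ and the regular variation of $\Phi''$. They therefore apply on $(0,1]$, with $\alpha=3$, $b^3\sim2\lambda$ and $\rho=\Phi'$. As $\lambda=o(b^2)$, we conclude that $P(N_\infty>x)\sim K_3(2/x)^{2/3}$. Example 3.4 gives the stated constant. ∎

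## 6. Concluding remarks

The load distribution of the minimum spanning tree has three regimes. For $\tau>4$ its exponent does not depend on the degrees. For $3<\tau<4$ the exponent varies with $\tau$. For $2<\tau<3$ it equals $2$, and $\tau$ appears only in the constant.

For $\tau>3$, the number $2-\delta$ equals $\min\{1/3,(\tau-3)/(\tau-1)\}$. This is the exponent for distances in the tree that was predicted in [8] and established, for the models considered there, in [2, 5]. The agreement is natural: the mean of $L(u)/m_n$ is about half the mean distance in $T_n$, and a power law cut off at $m_n$ has mean of order $m_n^{2-\delta}$.

Our theorems let $n\to\infty$ first and $x\to\infty$ afterwards, and they concern tails rather than individual point probabilities. We have not determined how fast $x$ may grow with $n$. Nor have we shown that the law in Theorem 4.6 also arises when $p$ lies inside the critical window.
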